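\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{{\mathbb R}}

\title[Improved fractional Sobolev--Poincar\'e inequality]{A short proof of the improved fractional Sobolev--Poincar\'e inequality on John domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the improved fractional Sobolev--Poincar\'e inequality with $p=1$ on John domains, a theorem of Dyda, Ihnatsyeva and V\"ah\"akangas. A ball is moved along a John curve until a level set fills exactly half of it, and the resulting pointwise estimate is integrated over the level set. No chains of balls, covering theorems, weak type estimates or truncations are needed.
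\end{abstract}

\maketitle

\section{Introduction}

On a John domain $G\subset\R^n$, the $L^{np/(n-p)}$-norm of $u-u_G$ is controlled by the $L^p$-norm of $\nabla u$ whenever $1\le p<n$. This Sobolev--Poincar\'e inequality is due to Reshetnyak \cite{R} and Martio \cite{Mar} for $p>1$, and to Bojarski \cite{B} for $p=1$. Haj{\l}asz \cite{H} recovered the endpoint case from a Riesz potential estimate by means of truncation.

The fractional theory has developed along the same lines. Let $0<\delta,\tau<1$, $1\le p<n/\delta$ and $q=np/(n-\delta p)$. The improved fractional Sobolev--Poincar\'e inequality on a $c$-John domain $G$ states that
\begin{equation}\label{e.main}
\int_G |u(x)-u_G|^{q}\,dx
\le C\biggl(\int_G\int_{B(y,\tau\dist(y,\partial G))}
\frac{|u(y)-u(z)|^p}{|y-z|^{n+\delta p}}\,dz\,dy\biggr)^{q/p}
\end{equation}
for every $u\in L^1(G)$, with $C=C(n,\delta,c,\tau,p)$. Hurri-Syrj\"anen and V\"ah\"akangas \cite[Theorem 4.10]{HV} proved it for $p>1$. The case $p=1$ is the theorem of Dyda, Ihnatsyeva and V\"ah\"akangas \cite[Theorem 5.1]{DIV}, and our purpose is to simplify its proof.

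The argument in \cite{DIV} has three ingredients: a representation formula obtained in \cite{HV} by summing over a chain of balls, the weak type estimate for the Riesz potential, and a fractional truncation theorem. Other proofs have appeared since. Guo \cite{Guo} works with chains of balls and a capacitary form of truncation. Drelichman and Dur\'an \cite{DD} derive a representation formula by differentiating mollifications along John curves, and then apply the truncation theorem of \cite{DIV}; see \cite{CDM} for metric spaces. Recently Huang, Lahti, Li and Wang \cite{HLLW} deduced the theorem from a boxing inequality for Hausdorff content, which they prove for continuous functions and extend by approximation. Their result is stronger than \eqref{e.main} with $p=1$, since it covers $s$-John domains and has a factor $1-\delta$ in the constant. We do not consider these refinements.

Our proof rests on the observation that, for the characteristic function of a set $E$, the whole chain can be replaced by one ball. The intermediate value theorem provides a ball along the John curve that is half filled by $E$. This ball alone shows that the relevant Riesz potential is bounded from below on $E$, and an integration over $E$ gives a relative isoperimetric inequality. This is done in \S\ref{s.sets}. In \S\ref{s.fractional} we integrate over level sets to obtain \eqref{e.main} for $p=1$. Apart from the intermediate value theorem, the proof uses only Tonelli's theorem and the inequalities of H\"older and Minkowski. In \S\ref{s.p}, which is not needed for the endpoint case, we show that the same ball also gives \eqref{e.main} for $p>1$.

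The individual devices are not new. The reduction to sets goes back to Federer and Fleming \cite{FF} and Maz'ya \cite{Maz}, and the fractional coarea formula to Visintin \cite{V}. Level sets are used for fractional Poincar\'e inequalities in \cite{PS,MPW}. Balls in which a set has a prescribed density are the standard tool for boxing inequalities \cite{Gus,PS}, and Weigt \cite[Lemma 2.2]{W} finds them by moving both center and radius, as we do. The Riesz kernel is integrated over a level set in \cite[\S3]{DD} and \cite{CDM} in order to get weak type estimates. Our contribution is to connect the half-filled ball directly to the Riesz kernel. This removes both the chain from the potential theoretic approach and the covering argument from the boxing approach.

\section{Notation and preliminaries}

Functions are real-valued and balls are open. We write $|E|$ for the Lebesgue measure of $E\subset\R^n$, $\chi_E$ for its characteristic function, $u_G$ for the mean value of $u$ over $G$, and $\omega_n=|B(0,1)|$. A point $x$ is a density point of $E$ if $|B(x,r)\setminus E|/r^n\to0$ as $r\to0$. For a domain $G$ we abbreviate $d(x)=\dist(x,\partial G)$.

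\begin{defn}\label{d.john}
Let $n\ge2$ and $c\ge1$. A bounded domain $G\subset\R^n$ is a $c$-John domain with center $x_0\in G$ if for each $x\in G$ there is a curve $\gamma:[0,\ell]\to G$ from $x$ to $x_0$, parametrized by arc length, such that $t\le c\,d(\gamma(t))$ for all $t\in[0,\ell]$.
\end{defn}

From now on $G$ is such a domain and $\delta,\tau\in(0,1)$ are fixed. We set
\[
B_0=B(x_0,\tau d(x_0)/3)\,,\qquad D_y=B(y,\tau d(y))\subset G\quad\text{for } y\in G\,,
\]
and, for a measurable function $u$ on $G$,
\[
[u]=\int_G\int_{D_y}\frac{|u(y)-u(z)|}{|y-z|^{n+\delta}}\,dz\,dy\,.
\]

We need one well-known estimate. If $0<|E|<\infty$ and $y\in\R^n$, then splitting the integral at $|x-y|=\rho:=|E|^{1/n}$ gives
\begin{equation}\label{e.kernel}
\int_E\frac{dx}{|x-y|^{n-\delta}}
\le \frac{n\omega_n}{\delta}\rho^{\delta}+\rho^{\delta-n}|E|
=\Bigl(1+\frac{n\omega_n}{\delta}\Bigr)|E|^{\delta/n}\,.
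\end{equation}

\section{From one ball to an isoperimetric inequality}\label{s.sets}

The John condition is used only in the following lemma.

\begin{lem}\label{l.ball}
Let $E\subset G$ be measurable with $|E\cap B_0|\le|B_0|/2$, and let $x\in G$ be a density point of $E$. Then there is a ball $B=B(w,r)\subset G$ such that
\begin{itemize}
\item[(A)] $|B\cap E|=|B|/2$;
\item[(B)] $|x-y|\le 4cr/\tau$ and $B\subset D_y$ for every $y\in B$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\gamma$ be a curve from $x$ to $x_0$ as in Definition \ref{d.john}. We first inflate a ball at $x$ and then move it along $\gamma$. That is, we run through the balls
\[
B(x,r)\,,\quad 0<r\le\tau d(x)/3\,,\qquad\text{and then}\qquad
B\bigl(\gamma(t),\tau d(\gamma(t))/3\bigr)\,,\quad 0\le t\le\ell\,.
\]
The center and the radius vary continuously, and hence so does the ratio $|B\cap E|/|B|$. This ratio tends to $1$ at the beginning, and it is at most $1/2$ for the last ball, which is $B_0$. Thus some ball $B=B(w,r)$ of the family satisfies (A).

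Every ball of the family has $d(w)\ge 3r/\tau$ and $|x-w|\le 3cr/\tau$. Indeed, either $w=x$, or $w=\gamma(t)$ and $|x-w|\le t\le c\,d(w)=3cr/\tau$. So $B\subset G$, and for $y\in B$ we have
\[
|x-y|\le 3cr/\tau+r\le 4cr/\tau\,,\qquad
\tau d(y)\ge\tau(d(w)-r)\ge 2r\,.
\]
This proves (B).
\end{proof}

\begin{prop}\label{p.iso}
There is a constant $C_1=C_1(n,\delta,c,\tau)$ such that
\[
|E|^{(n-\delta)/n}\le C_1[\chi_E]
\]
for every measurable set $E\subset G$ with $|E\cap B_0|\le|B_0|/2$.
\end{prop}

\begin{proof}
We may assume that $|E|>0$ and $[\chi_E]<\infty$. Write
\[
g(y)=\int_{D_y}\frac{|\chi_E(y)-\chi_E(z)|}{|y-z|^{n+\delta}}\,dz\,,
\qquad\text{so that}\qquad \int_G g(y)\,dy=[\chi_E]\,.
\]
If $x\in E$ and $r\le\tau d(x)$, then $|B(x,r)\setminus E|\le r^{n+\delta}g(x)$. Since $g$ is finite almost everywhere, almost every $x\in E$ is a density point of $E$. For such $x$, let $B=B(w,r)$ be the ball from Lemma \ref{l.ball}. By (A),
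\begin{equation}\label{e.half}
\int_B\int_B|\chi_E(y)-\chi_E(z)|\,dz\,dy
=2\,|B\cap E|\,|B\setminus E|=\tfrac12\,\omega_n^2r^{2n}\,.
\end{equation}
Keeping only the points $y,z\in B$, and using (B) and $|y-z|\le 2r$, we get
\begin{equation}\label{e.pointwise}
\int_G\frac{g(y)}{|x-y|^{n-\delta}}\,dy
\ge\frac{\tfrac12\,\omega_n^2r^{2n}}{(4cr/\tau)^{n-\delta}(2r)^{n+\delta}}
=:\frac1{C_0}\,.
\end{equation}
The powers of $r$ cancel, so $C_0=C_0(n,\delta,c,\tau)$. Now integrate \eqref{e.pointwise} over $x\in E$. By Tonelli's theorem and \eqref{e.kernel},
\[
|E|\le C_0\int_G g(y)\int_E\frac{dx}{|x-y|^{n-\delta}}\,dy
\le C_0\Bigl(1+\frac{n\omega_n}{\delta}\Bigr)|E|^{\delta/n}\,[\chi_E]\,.
\]
As $G$ is bounded, we can divide by $|E|^{\delta/n}$.
\end{proof}

\section{The improved inequality for $p=1$}\label{s.fractional}

We can now prove \cite[Theorem 5.1]{DIV}.

\begin{thm}\label{t.main}
Let $G\subset\R^n$ be a $c$-John domain and let $0<\delta,\tau<1$. Then, with a constant $C=C(n,\delta,c,\tau)$, every $u\in L^1(G)$ satisfies
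\[
\int_G|u(x)-u_G|^{n/(n-\delta)}\,dx
\le C\biggl(\int_G\int_{B(y,\tau\dist(y,\partial G))}
\frac{|u(y)-u(z)|}{|y-z|^{n+\delta}}\,dz\,dy\biggr)^{n/(n-\delta)}.
\]
\end{thm}

\begin{proof}
Write $q=n/(n-\delta)$. Let $m\in\R$ be a median of $u$ on $B_0$, so that each of the sets $\{u>m\}$ and $\{u<m\}$ occupies at most half of $B_0$. Define
\begin{equation}\label{e.levels}
E_t=\begin{cases}
\{x\in G: u(x)>t\}\,, & t\ge m\,,\\
\{x\in G: u(x)\le t\}\,, & t<m\,.
\end{cases}
\end{equation}
Then $|E_t\cap B_0|\le|B_0|/2$ for every $t\in\R$. Moreover, for $x,y,z\in G$,
\begin{equation}\label{e.layer}
|u(x)-m|=\int_\R\chi_{E_t}(x)\,dt\,,\qquad
|u(y)-u(z)|=\int_\R|\chi_{E_t}(y)-\chi_{E_t}(z)|\,dt\,.
\end{equation}
Minkowski's integral inequality, Proposition \ref{p.iso} and Tonelli's theorem yield
\[
\|u-m\|_{L^q(G)}\le\int_\R|E_t|^{1/q}\,dt
\le C_1\int_\R[\chi_{E_t}]\,dt=C_1[u]\,.
\]
Finally, $|u_G-m|\,|G|^{1/q}\le\|u-m\|_{L^q(G)}$ by H\"older's inequality, whence
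\begin{equation}\label{e.mean}
\|u-u_G\|_{L^q(G)}\le 2\|u-m\|_{L^q(G)}\,.
\end{equation}
The theorem follows with $C=(2C_1)^q$.
\end{proof}

\begin{rem}
The constants in \eqref{e.kernel} and \eqref{e.pointwise} are explicit, and they give
\[
\|u-u_G\|_{L^{n/(n-\delta)}(G)}\le \frac{C(n)}{\delta}\Bigl(\frac c\tau\Bigr)^{n-\delta}[u]\,.
\]
\end{rem}

\section{The case $p>1$}\label{s.p}

For completeness we deduce the theorem of \cite{HV} from Lemma \ref{l.ball}. As in \cite{HV}, the last step is the Hardy--Littlewood--Sobolev theorem \cite[Chapter V, Theorem 1]{S}: if $1<p<n/\delta$ and $q=np/(n-\delta p)$, then convolution with $|x|^{\delta-n}$ maps $L^p(\R^n)$ to $L^q(\R^n)$, with norm at most $C(n,\delta,p)$.

\begin{thm}
Inequality \eqref{e.main} holds on every $c$-John domain also for $1<p<n/\delta$.
\end{thm}

\begin{proof}
Below, $C$ denotes constants depending only on $n,\delta,c,\tau,p$. Take $m$ and $E_t$ as in \eqref{e.levels}, and let $x\in G$ be a Lebesgue point of $u$. If $t$ lies strictly between $m$ and $u(x)$, then $x$ is a density point of $E_t$ by Chebyshev's inequality. On the ball $B$ given by Lemma \ref{l.ball} we have $|x-y|+|y-z|\le 6cr/\tau$ for all $y,z\in B$. Hence \eqref{e.half} and (B) imply
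\[
1\le C\int_G\int_{D_y}\frac{|\chi_{E_t}(y)-\chi_{E_t}(z)|}{(|x-y|+|y-z|)^{2n}}\,dz\,dy\,.
\]
Put $p'=p/(p-1)$ and $a=n-\delta+n/p'$, so that $2n=(n/p+\delta)+a$. Integrating over these $t$ and using \eqref{e.layer}, we obtain
\[
|u(x)-m|\le C\int_G\int_{D_y}\frac{|u(y)-u(z)|}{|y-z|^{n/p+\delta}}\,
\bigl(|x-y|+|y-z|\bigr)^{-a}\,dz\,dy\,.
\]
Since $ap'>n$, the last factor has $L^{p'}(\R^n)$-norm $C|x-y|^{\delta-n}$ as a function of $z$. Thus, by H\"older's inequality,
\[
|u(x)-m|\le C\int_G\frac{g_p(y)}{|x-y|^{n-\delta}}\,dy\,,\qquad
g_p(y)=\biggl(\int_{D_y}\frac{|u(y)-u(z)|^p}{|y-z|^{n+\delta p}}\,dz\biggr)^{1/p}.
\]
The Hardy--Littlewood--Sobolev theorem gives $\|u-m\|_{L^q(G)}\le C\|g_p\|_{L^p(G)}$, and we conclude by \eqref{e.mean}, which is valid for every $q\ge1$.
\end{proof}

\end{document}
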